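\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\PM}{\mathit{PM}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}

\title{Perfect Matching in General Graphs as a Real Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the real multilinear polynomial of the Perfect Matching decision problem in general graphs, as well as that of its dual. Both were previously known only for bipartite graphs. The primal coefficient of a graph is a product over its bricks, and is $\#P$-hard to compute, which answers a question of Tr\"obst and Vazirani. The dual coefficients are computable in polynomial time, and only $2^{n\log_2 n+O(n)}$ of them are non-zero. It follows that general perfect matching has log-rank $O(n\log n)$ and approximate degree $\widetilde\Theta(n^{3/2})$. The previous upper bounds were $\widetilde O(n^{3/2})$ and $O(n^{7/4})$.
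\end{abstract}

\section{Introduction}

Exactly one real multilinear polynomial agrees with a given Boolean function on the hypercube, and its degree, sparsity and norm govern several measures of the function's complexity. Beniamini and Nisan \cite{BN21} found this polynomial for perfect matching in bipartite graphs. Here we find it for arbitrary graphs.

\begin{definition*}
Let $n\ge 2$ be even. The Boolean function $\PM_n$ has one variable $x_e$ for each edge $e$ of $K_n$. Its value is $1$ if the graph with edges $\{e : x_e=1\}$ has a perfect matching, and $0$ otherwise.
\end{definition*}

For example, $\PM_4=1-(1-x_{12}x_{34})(1-x_{13}x_{24})(1-x_{14}x_{23})$. Monomials correspond to graphs $G\subseteq K_n$, and we write $a_G$ for the coefficient of $G$. A graph is \emph{matching-covered} if it has a perfect matching and each of its edges lies in one. Its cyclomatic number is $\chi(G)=|E(G)|-|V(G)|+\kappa(G)$, where $\kappa(G)$ counts connected components. The main theorem of \cite{BN21} says that for \emph{bipartite} $G$, the coefficient is $(-1)^{\chi(G)}$ if $G$ is matching-covered, and $0$ otherwise.

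That theorem has been extended to minimum weight matchings \cite{TV20} and to unique matchings \cite{Ben22b}, in both cases for bipartite graphs. All these proofs use the fact that the bipartite matching-covered graphs form an Eulerian lattice. Tr\"obst and Vazirani \cite{TV20} showed that the corresponding lattice for $K_6$ is not even graded, and that the triangular prism is matching-covered yet has coefficient $0$. They left open whether the non-bipartite coefficients can be computed efficiently. The top coefficient, $a_{K_n}=\pm((n-3)!!)^2$, is known from topological work of Linusson, Shareshian and Welker \cite{LSW08}.

Our first result requires two notions. The first is the list $\Br(G)$ of \emph{bricks} of a matching-covered graph $G$. These are the non-bipartite pieces of its tight cut decomposition (see Subsection~\ref{sec:graphs}). A bipartite graph has none.

The second is a weight attached to \emph{trivially perfect} graphs, which are the graphs with no induced path or cycle on four vertices. Such a graph can be written uniquely as a join $F=K_j\vee F_0$, where $j\ge0$ and $F_0$ either has no vertices or is disconnected. Let $\partial=d/dt$, let $[t^j]$ extract the coefficient of $t^j$, and let
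\[
P_m(t)=\prod_{i=0}^{m-1}(t+m-1-2i),\qquad\text{so that } P_0=1,\quad P_1=t,\quad P_2=t^2-1,\quad P_3=t^3-4t.
\]

\begin{definition*}
Let $F=K_j\vee F_0$ be trivially perfect. Its \textbf{weight} is
\begin{equation}\label{eq:w}
w(F)=\begin{cases}
\one{j\text{ is even}} & \text{if $F_0$ has no vertices,}\\[2pt]
-[t^j]\,Q_{F_1}(\partial)\cdots Q_{F_k}(\partial)\,P_{k-2}(t) & \text{if $F_0$ has components $F_1,\dots,F_k$.}
\end{cases}
\end{equation}
Here the polynomial $Q_F$ is defined whenever $F$ is connected, that is when $j\ge1$, by
\begin{equation}\label{eq:Q}
Q_F(s)=\sum_{i=0}^{j-1}\binom{j-1}{i}\,w(K_{j-1-i}\vee F_0)\,\frac{s^i}{i!}.
\end{equation}
\end{definition*}

\begin{framed}
\begin{mainthm}[The Perfect Matching Polynomial]\label{thm:primal}
We have $\PM_n(x)=\sum_{G\subseteq K_n}a_G\prod_{e\in E(G)}x_e$, where
\[
a_G=\begin{cases}
0 & \text{if $G$ is not matching-covered,}\\[2pt]
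(-1)^{\chi(G)}\prod_{B\in\Br(G)}\beta(B) & \text{if $G$ is matching-covered.}
\end{cases}
\]
The factor of a brick is $\beta(B)=-\sum_F w(F)$, summed over the trivially perfect spanning subgraphs $F$ of the complement of $B$.
\end{mainthm}
\end{framed}

For bipartite $G$ the product is empty, and this is the formula of \cite{BN21}. The bricks $K_4$, the prism and $K_6$ have factors $-1$, $0$ and $9$. One might hope to replace the sum defining $\beta$ by an efficiently computable expression. We show that this is impossible unless $P=P^{\#P}$, which settles the question of \cite{TV20}.

\begin{corollary*}
Computing $a_G$ from $G$ is $\#P$-hard. The polynomial $\PM_n$ has $2^{\binom n2-O(n\log n)}$ monomials with non-zero coefficients.
\end{corollary*}

The second part of the paper concerns the dual function $\PM_n^\star(x)=1-\PM_n(1-x)$, in which all input bits and the output bit are negated. For bipartite graphs, \cite{BN21} proved that only graphs with nested neighbourhoods appear in the dual, and Beniamini \cite{Ben22a} then computed all of their coefficients. We obtain the complete description for general graphs. Below, $\overline G$ is the complement of $G$.

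\begin{framed}
\begin{mainthm}[The Dual Polynomial of Perfect Matching]\label{thm:dual}
We have $\PM_n^\star(x)=\sum_{G\subseteq K_n}a^\star_G\prod_{e\in E(G)}x_e$, where the constant term is $0$, and for every $G$ with at least one edge:
\begin{itemize}
\item If $\overline G$ is not trivially perfect, then $a_G^\star=0$.
\item If $\overline G$ is trivially perfect, then $a^\star_G=-w(\overline G)$.
\end{itemize}
In particular, $a_G^\star$ can be computed in polynomial time.
\end{mainthm}
\end{framed}

In \cite{BN21} the dual is derived from the primal. We go the other way, and Theorem~\ref{thm:dual} supplies the brick factors of Theorem~\ref{thm:primal}. The Eulerian lattice is replaced by a four-term relation for the matching number, and by a Laurent polynomial $\phi(G)$ whose positive powers isolate the disconnected supergraphs of $G$. The relation comes from the Gallai--Edmonds theorem. That theorem is also the basis of \cite{LSW08}, and of later work of Holmsen and Lee \cite{HL20} on the homology of complexes of graphs with bounded matching number.

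\begin{corollary*}
The polynomial $\PM_n^\star$ has between $n!/2$ and $(n+1)^{n-1}$ monomials, and the absolute values of its coefficients sum to at most $8^n\,n!$.
\end{corollary*}

This closes two gaps between bipartite and general matching. The first concerns two-party communication. Bipartite matching has an $O(n\log^2n)$-bit protocol \cite{BBEMN22}. For general graphs the best protocols use $\widetilde O(n^{3/2})$ bits (see \cite{CJSY26}), and we know of no better earlier bound on the logarithm of the rank. The second concerns approximate degree. It is $\widetilde\Theta(n^{3/2})$ for bipartite graphs \cite{Ben22a}, whereas for general graphs the best earlier bound known to us is $O(n^{7/4})$, from the quantum algorithm of Kimmel and Witter \cite{KW21}.

\begin{corollary*}
However the edges are divided between two players, the communication matrix of $\PM_n$ has rank at most $(n+1)^{n-1}$. The approximate degree of $\PM_n$ is $O(n^{3/2}\sqrt{\log n})$, which is optimal up to the factor $\sqrt{\log n}$.
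\end{corollary*}

Two bipartite results are not matched here. We do not obtain a near-linear protocol. We also do not show that a $1-o(1)$ fraction of all graphs appear in $\PM_n$, as \cite{BN21} do for bipartite graphs.

\tableofcontents

\section{Preliminaries and Notation}

\subsection{Graphs}\label{sec:graphs}

Graphs are simple unless stated otherwise, and $H\subseteq G$ means that $H$ is a spanning subgraph of $G$. The join $G\vee H$ is the disjoint union of $G$ and $H$ together with all edges between them. A vertex is \emph{universal} if it is adjacent to all other vertices. We write $\nu(G)$ for the size of a maximum matching, and $d(G)=|V(G)|-2\nu(G)$ for the \emph{deficiency}. For a graph of any order, let $\PM(G)=\one{d(G)=0}$. This equals $1$ for the graph with no vertices, which we regard as neither connected nor disconnected.

We need one consequence of the Gallai--Edmonds theorem.

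\begin{fact}[{\cite[Section 3.2]{LP86}}]\label{fact:ge}
Let $D$ be the set of vertices of $G$ that are missed by some maximum matching. A maximum matching of $G$ misses at most one vertex in each component of $G[D]$.
\end{fact}

Let $G$ be connected and matching-covered. The cut defined by a partition $V(G)=U_1\sqcup U_2$ is \emph{tight} if every perfect matching has exactly one edge in it. It is \emph{non-trivial} if $|U_1|,|U_2|\ge2$. Contracting either side of a tight cut to a single vertex, and merging parallel edges, gives a connected matching-covered graph. In the \emph{tight cut decomposition}, a graph is repeatedly replaced by its two contractions until no non-trivial tight cut remains. The resulting graphs are called \emph{braces} if they are bipartite and \emph{bricks} otherwise. Lov\'asz \cite{Lov87} proved that their list does not depend on the choices made. For any matching-covered $G$, we let $\Br(G)$ list the bricks of all its components, with multiplicity.

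The \emph{closure} of a rooted forest is the graph in which each vertex is joined to all of its ancestors.

\begin{fact}[\cite{Wol62}]\label{fact:wolk}
Every connected trivially perfect graph has a universal vertex. Consequently, the trivially perfect graphs are exactly the closures of rooted forests.
\end{fact}

This gives the decomposition $F=K_j\vee F_0$ used above, with $K_j$ the set of universal vertices. By Cayley's formula, it also shows that there are at most $(n+1)^{n-1}$ trivially perfect graphs on $n$ labelled vertices.

\subsection{Polynomial Representations of Graph Functions}

We write $\mon(f)$ for the set of monomials with non-zero coefficients in the multilinear polynomial of $f$. By M\"obius inversion, $a_G=\sum_{H\subseteq G}(-1)^{|E(G)\setminus E(H)|}\PM(H)$.

We also invert in the upward direction. Let $f$ map the graphs on a vertex set $V$ to an abelian group, and put
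\[
\Delta f(F)=\sum_{H\supseteq F}(-1)^{|E(H)\setminus E(F)|}f(H).
\]
Then $\Delta f$ is the \emph{unique} function satisfying $f(G)=\sum_{F\supseteq G}\Delta f(F)$ for all $G$. We abbreviate $c(F)=\Delta\PM(F)$, for graphs $F$ of any order. Thus
\begin{equation}\label{eq:expansion}
\PM_n(x)=\sum_{F\subseteq K_n}c(F)\prod_{e\notin E(F)}(1-x_e).
\end{equation}

\begin{fact}\label{fact:delete}
Let $S\subseteq V$ and $f(G)=g(G-S)$. Then $\Delta f(F)=\Delta g(F-S)$ if every vertex of $S$ is universal in $F$, and $\Delta f(F)=0$ otherwise.
\end{fact}

Indeed, in the first case the two sums agree term by term. In the second, $F$ lacks an edge on which $f$ does not depend, so the terms cancel in pairs.

\subsection{Central Factorial Polynomials}

The polynomials $P_m$ have the following classical description. Throughout, $\Res$ is the residue at $s=0$.

\begin{lemma}\label{lem:res}
For every $m\ge0$ and every polynomial $p$,
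\[
p(\partial)P_m(t)=m!\,\Res\frac{p(s)\,e^{st}}{\sinh^{m+1}s}.
\]
\end{lemma}
\begin{proof}
It suffices to treat $p=1$ and then differentiate in $t$. Substitute $u=e^{2s}-1$, so that $\sinh s=\frac12u(1+u)^{-1/2}$ and $ds=du/(2(1+u))$. The residue becomes
\[
2^m[u^m](1+u)^{(t+m-1)/2}=2^m\binom{(t+m-1)/2}{m}=\frac{P_m(t)}{m!}.\qedhere
\]
\end{proof}

\section{The Boolean Perfect Matching Polynomial}\label{sec:primal}

In this section we prove Theorem~\ref{thm:primal} and its corollaries. We use one result from Section~\ref{sec:dual}, namely Proposition~\ref{prop:cw}: for graphs of any order, $c(F)=w(F)$ if $F$ is trivially perfect, and $c(F)=0$ otherwise. Section~\ref{sec:dual} does not depend on the present section.

\subsection{Factoring over Tight Cuts}

For any graph $G$, possibly with parallel edges, define
\[
\beta(G)=-\sum_{H\subseteq G}(-1)^{|E(H)|}\PM(H).
\]
For $G\subseteq K_n$ this gives $a_G=(-1)^{|E(G)|+1}\beta(G)$. Merging parallel edges leaves $\beta$ unchanged, since the signs of the non-empty subsets of a parallel class sum to $-1$. The next lemma shows that our notation agrees with Theorem~\ref{thm:primal}.

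\begin{lemma}\label{lem:beta}
For every simple graph $G$, we have $\beta(G)=-\sum_Fw(F)$, summed over all trivially perfect $F\subseteq\overline G$.
\end{lemma}
\begin{proof}
Substitute $\PM(H)=\sum_{F\supseteq H}c(F)$ in the definition of $\beta$. The term $-c(F)$ is multiplied by $\sum_{H\subseteq G\cap F}(-1)^{|E(H)|}=\one{F\subseteq\overline G}$. Now apply Proposition~\ref{prop:cw}.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $G_1,G_2$ be the two contractions of a tight cut in a connected matching-covered graph $G$. Then $\beta(G)=\beta(G_1)\beta(G_2)$.
\end{lemma}
\begin{proof}
Let $C\neq\emptyset$ be the edge set of the cut, and let $U_1,U_2$ be its sides. For $H_i\subseteq G[U_i]$, let $D_i(H_i)$ be the set of edges $e\in C$ such that deleting from $H_i$ the end of $e$ in $U_i$ leaves a graph with a perfect matching. Put
\[
\sigma_i=\sum_{H_i\subseteq G[U_i]}(-1)^{|E(H_i)|}\,\one{D_i(H_i)=C}.
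\]
A spanning subgraph of $G$ consists of $H_1$, $H_2$ and a set $Z\subseteq C$. As the cut is tight, the subgraph has a perfect matching exactly when $Z$ meets $D=D_1(H_1)\cap D_2(H_2)$. Moreover,
\[
-\sum_{Z\subseteq C}(-1)^{|Z|}\one{Z\cap D\ne\emptyset}=\sum_{Z\subseteq C\setminus D}(-1)^{|Z|}=\one{D_1(H_1)=C}\cdot\one{D_2(H_2)=C}.
\]
Hence $\beta(G)=\sigma_1\sigma_2$. Let $G_i$ be the contraction that keeps $U_i$, before parallel edges are merged. The same computation applies to the cut $C$ in $G_i$, where the single-vertex side contributes the factor $1$. So $\beta(G_i)=\sigma_i$.
\end{proof}

\subsection{Completing the Proof of Theorem 1}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
If $G$ has no perfect matching, all terms of $\beta(G)$ vanish. If some edge of $G$ lies in no perfect matching of $G$, then toggling that edge cancels the terms in pairs. In both cases $a_G=0$.

Now let $G$ be matching-covered, with components $G_1,\dots,G_\kappa$. By its definition, $-\beta$ is multiplicative over disjoint unions. Since $n$ is even,
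\[
a_G=(-1)^{|E(G)|+\kappa}\prod_i\beta(G_i)=(-1)^{\chi(G)}\prod_i\beta(G_i).
\]
By Lemma~\ref{lem:tight}, $\beta(G_i)$ is the product of $\beta(B)$ over the bricks and braces $B$ of $G_i$. A brace is connected, bipartite and matching-covered, so $a_B=(-1)^{\chi(B)}=(-1)^{|E(B)|+1}$ by \cite[Theorem~1]{BN21}. Thus braces have $\beta(B)=1$, and Lemma~\ref{lem:beta} evaluates the bricks.
\end{proof}

\subsection{Corollaries of Theorem 1}

\subsubsection{The Number of Monomials}

Since $Q_{K_1}=1$, Lemma~\ref{lem:beta} gives
\begin{equation}\label{eq:top}
\beta(K_n)=-w(\overline{K_n})=P_{n-2}(0)=(-1)^{n/2-1}((n-3)!!)^2,
\end{equation}
which recovers the value found in \cite{LSW08}. This one non-zero coefficient forces many others, by a counting argument of the kind used in \cite{KL93}.

\begin{lemma}\label{lem:nonzero}
A multilinear polynomial $p$ in $N$ variables, with $p(0)\ne0$ and at most $\sigma$ monomials, is non-zero on at least $2^N/\sigma$ points of $\{0,1\}^N$.
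\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Write $p=p_0+z_Np_1$. If $p_1(0)=0$, apply the hypothesis to both restrictions $p_0$ and $p_0+p_1$. Otherwise $p_0$ and $p_1$ both have non-zero constant terms. One of them has at most $\sigma/2$ monomials, and is therefore non-zero on at least $2^N/\sigma$ points $z\in\{0,1\}^{N-1}$. For each such $z$, one of $p(z,0)$ and $p(z,1)$ is non-zero.
\end{proof}

\begin{corollary}
$|\mon(\PM_n)|\ge 2^{\binom n2}/(n+1)^{n-1}$.
\end{corollary}
\begin{proof}
Let $p(z)=\sum_Fw(F)\prod_{e\in E(F)}z_e$, summed over all trivially perfect $F\subseteq K_n$. It has at most $(n+1)^{n-1}$ monomials, and $p(0)\neq0$ by \eqref{eq:top}. By Lemma~\ref{lem:beta}, its value at the indicator vector of $\overline G$ is $\pm a_G$. Apply Lemma~\ref{lem:nonzero}.
\end{proof}

\subsubsection{Hardness of the Coefficients}

Up to sign, the coefficients $a_G$ are the M\"obius numbers of the lattice of matching-covered graphs \cite{BN21}. This is the form in which \cite{TV20} ask about their complexity.

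\begin{corollary}
Computing $a_G$ from $G$ is $\#P$-hard under polynomial-time Turing reductions.
\end{corollary}
\begin{proof}
Counting the perfect matchings of a bipartite graph $\Gamma$ on $2h$ vertices is $\#P$-hard \cite{Val79}. We reduce from this problem by interpolation. For $\ell\ge0$, add $\ell+2$ isolated vertices to $\Gamma$, and let $G_\ell$ be the complement of the result. For even $\ell$, one oracle call gives $\beta(G_\ell)$. For odd $\ell$ we have $\beta(G_\ell)=0$.

Since $\Gamma$ has no triangles, its trivially perfect spanning subgraphs are its spanning forests of stars. By \eqref{eq:Q}, $Q_{K_2}(s)=s$, while for every other star (including $K_1$) the polynomial $Q$ is a constant. Weight each forest by the product of these constants. Let $\lambda_{k,i}$ be the total weight of the forests with $k$ components, exactly $i$ of which are single edges. Then $\lambda_{h,h}$ is the number of perfect matchings of $\Gamma$, and Lemma~\ref{lem:beta} gives
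\begin{equation}\label{eq:system}
\beta(G_\ell)=\sum_{k=1}^{2h}\sum_{i=0}^{h}\lambda_{k,i}\,P^{(i)}_{\ell+k}(0).
\end{equation}
Put $L=(h+1)(8h+1)$. The equations \eqref{eq:system} for $0\le\ell<L$ form a linear system of polynomial bit size in the unknowns $\lambda_{k,i}$. It remains to show that its kernel is trivial.

Let $z=\sinh s$ and $f_i(z)=s^i/\cosh s$. Changing variables in Lemma~\ref{lem:res} gives $P_m^{(i)}(0)=f_i^{(m)}(0)$, where derivatives of $f_i$ are taken in $z$. So if $(\mu_{k,i})$ lies in the kernel, then
\[
g=\sum_{k,i}\mu_{k,i}f_i^{(k)}
\]
vanishes to order at least $L$ at $0$. We have $d/dz=(\cosh s)^{-1}d/ds$. By induction on $k$, the function $f_i^{(k)}\cosh^{2k+1}s$ is a linear combination of the functions $s^ae^{bs}$, with integers $0\le a\le i$ and $|b|\le k$. Hence $g\cosh^{4h+1}s$ is annihilated by $\prod_{|b|\le4h}(d/ds-b)^{h+1}$. This operator has order $L$, and all $L$ initial values vanish, so $g$ is identically zero.

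Suppose that $\mu\ne0$, and take the largest $i$ for which some $\mu_{k,i}\neq0$. Regard $g$ as a polynomial in $s$ over the field $\mathbb R(e^s)$, over which $s$ is transcendental. By the Leibniz rule, the coefficient of $s^i$ is $\sum_k\mu_{k,i}f_0^{(k)}$, so this sum is zero. But $f_0=(1+z^2)^{-1/2}$, and $f_0^{(k)}\sim(-1)^kk!\,z^{-k-1}$ as $z\to+\infty$. These functions are linearly independent, a contradiction.
\end{proof}

\section{The Dual Perfect Matching Polynomial}\label{sec:dual}

By \eqref{eq:expansion}, the dual coefficients are determined by the numbers $c(F)$. We first find where these can be non-zero, and then compute them. Graphs in this section may have odd order.

\subsection{Only Trivially Perfect Graphs Contribute}

\begin{lemma}\label{lem:four}
Let $x,u,v,y$ be a path on four vertices in $H$, and let $e_1=uy$ and $e_2=vx$. Then
\[
\nu(H+e_1+e_2)=\max_i\nu(H+e_i)\qquad\text{and}\qquad\nu(H)=\min_i\nu(H+e_i).
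\]
\end{lemma}
\begin{proof}
In a matching that uses both $e_1$ and $e_2$, these two edges can be replaced by $xu$ and $vy$. This proves the first equality.

For the second, suppose that $\nu(H+e_i)>\nu(H)$ for both $i$. Then some maximum matching of $H$ misses $u$ and $y$, and another misses $v$ and $x$. The whole path therefore lies in the set $D$ of Fact~\ref{fact:ge}. So the first matching misses two vertices in one component of $H[D]$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:support}
Let $f(G)$ depend only on $\nu(G)$. If $F$ is not trivially perfect, then $\Delta f(F)=0$.
\end{corollary}
\begin{proof}
The graph $F$ contains a path $x,u,v,y$ such that $e_1=uy$ and $e_2=vx$ are not edges. Its supergraphs split into quadruples $H$, $H+e_1$, $H+e_2$, $H+e_1+e_2$. By Lemma~\ref{lem:four}, each quadruple satisfies
\[
f(H)-f(H+e_1)-f(H+e_2)+f(H+e_1+e_2)=0.\qedhere
\]
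\end{proof}

\subsection{A Transform of the Deficiency}

Trivially perfect graphs are built by adding universal vertices and taking disjoint unions. Disjoint unions are the difficult case, because $c(F)$ involves all supergraphs of $F$, including those that connect its components. The following transform lets us separate the components.

\begin{definition}
Let $\tau=t-t^{-1}$. For a graph $G$ on a non-empty vertex set $V$, put
\[
\psi(G)=\sum_{S\subseteq V}(-1)^{|S|}\,t^{\,d(G-S)-|S|},\qquad\phi(G)=\frac{\psi(G)}{\tau},\qquad q(G)=[t^0]\,e^{-st}\phi(G).
\]
\end{definition}

All exponents in $\psi(G)$ have the parity of $|V|$, so $\psi(G)$ vanishes at $t=\pm1$. Hence $\phi(G)$ is a Laurent polynomial in $t$. The polynomial $q(G)\in\mathbb Q[s]$ is obtained from $\phi(G)$ by discarding the positive powers of $t$ and replacing $t^{-i}$ by $(-s)^i/i!$. Since deficiency is additive over disjoint unions, $\psi$ is multiplicative over them.

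\begin{lemma}\label{lem:transform}
Let $F$ and $G$ be graphs on a non-empty vertex set $V$.
\begin{enumerate}
\item[(a)] If $F$ is disconnected, then $\Delta\phi(F)=-\sum_{j\ge0}c(K_j\vee F)\,t^{j+1}$. In particular, $\Delta q(F)=0$.
\item[(b)] If $F=K_j\vee F_0$, where $j\ge1$ and $F_0$ has no universal vertex, then
\[
\Delta q(F)=\sum_{i=0}^{j-1}\binom{j-1}{i}c(K_{j-1-i}\vee F_0)\frac{s^i}{i!}.
\]
\item[(c)] If $G$ is connected, then $\phi(G)$ has no positive powers of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $F$ has no universal vertex, then by Fact~\ref{fact:delete} only $S=\emptyset$ contributes to $\Delta\psi(F)$. That is,
\begin{equation}\label{eq:nouniv}
\Delta\psi(F)=\sum_{H\supseteq F}(-1)^{|E(H)\setminus E(F)|}\,t^{d(H)}.
\end{equation}
This applies to every disconnected $F$. The graph $K_j\vee H$ has a perfect matching exactly when $j-d(H)$ is even and non-negative. So, as power series in $t$,
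\[
\frac{t^{d(H)}}{\tau}=-\frac{t^{d(H)+1}}{1-t^2}=-\sum_{j\ge0}\PM(K_j\vee H)\,t^{j+1}.
\]
The supergraphs of $K_j\vee F$ are the graphs $K_j\vee H$ with $H\supseteq F$, and the claim follows.

(b) Let $H$ be a graph with a universal vertex $r$, let $S\subseteq V\setminus\{r\}$, and put $\delta=d(H-r-S)$. Then $d(H-S)=|\delta-1|$. The terms of $\psi(H)$ indexed by $S$ and $S\cup\{r\}$ therefore sum to
\[
(-t)^{-|S|}\big(t^{|\delta-1|}-t^{\delta-1}\big)=(-t)^{-|S|}\,\tau\,\one{\delta=0}.
\]
Consequently,
\begin{equation}\label{eq:univ}
\phi(H)=\sum_{S\subseteq V\setminus\{r\}}(-t)^{-|S|}\PM(H-r-S),\qquad
q(H)=\sum_{S\subseteq V\setminus\{r\}}\frac{s^{|S|}}{|S|!}\PM(H-r-S).
\end{equation}
Fix a vertex $r$ of $K_j$. Then \eqref{eq:univ} holds for every $H\supseteq F$, so it can be used to compute $\Delta q(F)$. By Fact~\ref{fact:delete}, only the sets $S$ inside $K_j-r$ contribute, and this gives the formula.

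(c) We have $\phi(G)=\sum_{F\supseteq G}\Delta\phi(F)$, and each such $F$ is connected. If $F$ has a universal vertex, then $\Delta\phi(F)$ has no positive powers, by \eqref{eq:univ}. Otherwise $F$ is not trivially perfect, by Fact~\ref{fact:wolk}. In that case $\Delta\phi(F)=0$, by \eqref{eq:nouniv} and Corollary~\ref{cor:support}.
\end{proof}

\subsection{An Identity for Disjoint Unions}

Write $X_+$ for the part of a series $X$ consisting of the strictly positive powers of $t$. The next lemma is purely algebraic. Its proof is a Wiener--Hopf type factorization, followed by the usual residue argument for Lagrange inversion.

\begin{lemma}\label{lem:algebra}
Let $\phi_1,\dots,\phi_k\in\mathbb Q[t^{-1}]$, where $k\ge1$. For non-empty $B\subseteq[k]$, put $\phi_B=\tau^{|B|-1}\prod_{i\in B}\phi_i$ and $q_B(s)=[t^0]\,e^{-st}\phi_B$. Then
\[
(\phi_{[k]})_+=t\sum_{\pi}\Big(\prod_{B\in\pi}q_B(\partial)\Big)P_{|\pi|-2}(t),
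\]
where $\pi$ ranges over the partitions of $[k]$ into at least two blocks.
\end{lemma}
\begin{proof}
Let $R=\mathbb Q[z_1,\dots,z_k]/(z_1^2,\dots,z_k^2)$, let $\mathfrak m$ be its nilpotent ideal $(z_1,\dots,z_k)$, and write $z^B=\prod_{i\in B}z_i$. In this proof we expand $\tau^{-1}=t^{-1}+t^{-3}+\cdots$. Define
\[
\Phi=\tau^{-1}\prod_{i=1}^k(1+z_i\tau\phi_i)=\tau^{-1}+\sum_{B\ne\emptyset}z^B\phi_B,\qquad A(s)=\sum_{B\ne\emptyset}z^Bq_B(s).
\]
We regard $X(s)=e^{-st}\Phi$ as a power series in $s$ with coefficients in $R((t^{-1}))$, and apply $[t^0]$ and $(\cdot)_+$ coefficientwise. Any element of $\mathfrak m$ may be substituted for $s$. Since $[t^0]e^{-st}\tau^{-1}=-\sinh s$, we have
\[
[t^0]X(s)=A(s)-\sinh s.
\]
Let $J(s)=e^{st}X(s)_+$. Then $J(0)=\Phi_+$, and
\begin{equation}\label{eq:Jprime}
J'(s)=e^{st}\big(tX_+-(tX)_+\big)=-te^{st}\,[t^0]X=te^{st}\big(\sinh s-A(s)\big).
\end{equation}

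\emph{A common zero.} Let $\alpha_i=[t^0]\phi_i$ and $\alpha=\sum_i\alpha_iz_i\in\mathfrak m$. Since $z_i^2=0$,
\[
X(\alpha)=\tau^{-1}\prod_{i=1}^k\big(1+z_i(\tau\phi_i-\alpha_it)\big).
\]
No $\tau\phi_i-\alpha_it$ contains a positive power of $t$, so $X(\alpha)$ contains only negative powers. It follows that $J(\alpha)=0$ and $\sinh\alpha-A(\alpha)=0$.

\emph{Eliminating $\alpha$.} By the last equation, $\sinh s-A(s)=(s-\alpha)U(s)$ for some $U\in R[[s]]$. Reducing modulo $\mathfrak m$ shows that $W=sU/\sinh s$ lies in $1+\mathfrak m[[s]]$. So in $R((s))$ we have
\[
\log\Big(1-\frac{A(s)}{\sinh s}\Big)=\log\Big(1-\frac\alpha s\Big)+\log W(s),
\]
where each logarithm is a finite sum. Multiply by $J'(s)$ and take residues. The power series $J'\log W$ contributes nothing, so
\[
\Res\,J'(s)\log\Big(1-\frac{A(s)}{\sinh s}\Big)=-\sum_{i\ge1}\frac{\alpha^i}{i}\,[s^{i-1}]J'(s)=J(0)-J(\alpha)=\Phi_+.
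\]
Now insert \eqref{eq:Jprime}, and use $(1-x)\log(1-x)=-x+\sum_{r\ge2}\frac{x^r}{r(r-1)}$ with $x=A/\sinh s$. The linear term has no residue, and we obtain
\[
\Phi_+=t\sum_{r\ge2}\frac1{r(r-1)}\Res\frac{A(s)^r\,e^{st}}{\sinh^{r-1}s}.
\]
The coefficient of $z_1\cdots z_k$ in $\Phi_+$ is $(\phi_{[k]})_+$. Its coefficient in $A^r$ is $r!\sum_{|\pi|=r}\prod_{B\in\pi}q_B$. Lemma~\ref{lem:res}, with $m=r-2$, finishes the proof.
\end{proof}

\subsection{Completing the Proof of Theorem 2}

\begin{proposition}\label{prop:cw}
Let $F$ be a graph of any order. Then $c(F)=w(F)$ if $F$ is trivially perfect, and $c(F)=0$ otherwise.
\end{proposition}
\begin{proof}
The second statement is a case of Corollary~\ref{cor:support}. For the first, let $G$ be any graph on a non-empty set $V$, with components $G_1,\dots,G_k$. By Lemma~\ref{lem:transform}(c), we may apply Lemma~\ref{lem:algebra} to $\phi_i=\phi(G_i)$. As $\psi$ is multiplicative, $\phi_B$ is the value of $\phi$ on the union of the components indexed by $B$. Hence
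\[
\phi(G)_+=t\sum_\pi\Big(\prod_{U\in\pi}q(G[U])(\partial)\Big)P_{|\pi|-2}(t),
\]
where $\pi$ now ranges over the partitions of $V$ into at least two blocks, with no edge of $G$ joining different blocks.

By Lemma~\ref{lem:transform}(a), $q(G[U])$ is the sum of $\Delta q(F_U)$ over the \emph{connected} graphs $F_U\supseteq G[U]$. Choosing $\pi$, and one such graph for each block, is the same as choosing a disconnected graph $F\supseteq G$. Writing $F_1,\dots,F_{\kappa(F)}$ for the components of $F$, we get
\[
\phi(G)_+=\sum_{\substack{F\supseteq G\\F\text{ disconnected}}}t\,\Big(\prod_i\Delta q(F_i)(\partial)\Big)P_{\kappa(F)-2}(t).
\]
This holds for all $G$, and the summand does not depend on $G$. By the uniqueness of $\Delta$, the summand equals $(\Delta\phi(F))_+$. Comparing with Lemma~\ref{lem:transform}(a), we find that for every disconnected $F$ and every $j\ge0$,
\[
c(K_j\vee F)=-[t^j]\Big(\prod_i\Delta q(F_i)(\partial)\Big)P_{\kappa(F)-2}(t).
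\]
Also, $c(K_j)=\PM(K_j)=\one{j\text{ is even}}$. Together with Lemma~\ref{lem:transform}(b), these equations say that the pair $(c,\Delta q)$ satisfies the recursion \eqref{eq:w}--\eqref{eq:Q} that defines $(w,Q)$. By induction on the number of vertices, the two pairs agree on trivially perfect graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By \eqref{eq:expansion}, $\PM_n^\star(x)=1-\sum_Gc(\overline G)\prod_{e\in E(G)}x_e$. The constant term is $1-c(K_n)=0$, and Proposition~\ref{prop:cw} gives the other coefficients.

As for the running time, the recursion for $w(F)$ visits only graphs $K_j\vee F_0$ with $j\le n$, where $F_0$ is one of at most $n+1$ graphs met while decomposing $F$. Their weights are values of $c$, and hence integers of absolute value at most $2^{\binom n2}$. Each step multiplies at most $n$ polynomials of degree at most $n$, so the total time is polynomial.
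\end{proof}

\subsection{Counting the Monomials of the Dual}

\begin{corollary}\label{cor:count}
$n!/2\le|\mon(\PM_n^\star)|<(n+1)^{n-1}$.
\end{corollary}
\begin{proof}
There are at most $(n+1)^{n-1}$ trivially perfect graphs, and $K_n$ does not give a monomial. This proves the upper bound.

For the lower bound, consider the forests on $[n]$ made of two rooted trees, in which every vertex has zero or two children. By \eqref{eq:w}--\eqref{eq:Q} and induction, the closure of each such tree has $Q=\pm1$, so the closure of the forest has weight $\pm1$. The closure determines the forest, since the root of each subtree is the only universal vertex in the closure of that subtree. Let $n=2h$. Adding a common root gives a binary tree with $h$ internal vertices. The number of these forests is therefore $n!\,\mathrm{Cat}_h/2^h$, and the Catalan number satisfies $\mathrm{Cat}_h\ge2^{h-1}$.
\end{proof}

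\begin{corollary}\label{cor:norm}
For all integers $n,j\ge0$, we have $\sum_{F\subseteq K_n}|c(K_j\vee F)|\le8^n\,n!$.
\end{corollary}
\begin{proof}
Only trivially perfect $F$ contribute. Let $F$ be the closure of a rooted forest $T$ on $n$ vertices. Let $p(T)$ be the number of ways to order the roots of $T$ and the children of each vertex. We show by induction on $n$ that
\[
|w(K_j\vee F)|\le2^np(T)\ \text{ for all } j,\qquad\text{and}\qquad\|Q_F\|_1\le2^{n-1}p(T)\ \text{ if $T$ is a tree,}
\]
where $\|\cdot\|_1$ is the sum of the absolute values of the coefficients. The case $n=0$ is clear.

Suppose that $T$ is a tree. It consists of a path of $m\ge1$ vertices starting at the root, above a forest $T_0$ that is empty or has at least two trees. Then $p(T)=p(T_0)$ and $F=K_m\vee F_0$, where $F_0$ is the closure of $T_0$. The first bound is inherited from $T_0$, and \eqref{eq:Q} gives $\|Q_F\|_1\le2^{m-1}\cdot2^{n-m}p(T_0)$.

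Suppose next that $T$ has trees $T_1,\dots,T_k$, where $k\ge2$, with closures $F_1,\dots,F_k$. By Lemma~\ref{lem:res},
\[
w(K_j\vee F)=-\frac{(k-2)!}{j!}\Res\frac{s^j\prod_iQ_{F_i}(s)}{\sinh^{k-1}s}.
\]
On the unit circle, $|\sinh s|\ge2-\sinh1>\frac12$. Integrating over this circle gives
\[
|w(K_j\vee F)|\le(k-2)!\,2^{k-1}\cdot2^{n-k}\prod_ip(T_i)\le2^np(T).
\]
This completes the induction. Finally, $\sum_Tp(T)$ counts the labelled plane forests on $n$ vertices, so it equals $n!\,\mathrm{Cat}_n\le4^nn!$.
\end{proof}

\subsection{Corollaries of Theorem 2}

\subsubsection{Communication Matrix Rank}

Suppose that two players hold graphs $G_A,G_B\subseteq K_n$ and wish to decide whether their union has a perfect matching. The communication matrix is $M(G_A,G_B)=\PM(G_A\cup G_B)$. Every fixed partition of the edges between the players gives a submatrix of $M$.

\begin{corollary}
$n!/2<\operatorname{rank}_{\mathbb R}M\le(n+1)^{n-1}$.
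\end{corollary}
\begin{proof}
We use the standard relation between rank and sparsity \cite{BW01}. The matrix $Z(G,F)=\one{G\subseteq F}$ is invertible, and $M=Z\operatorname{diag}(c)Z^{\mathsf T}$. So the rank of $M$ is the number of graphs with $c(F)\ne0$, which is $|\mon(\PM_n^\star)|+1$. Apply Corollary~\ref{cor:count}.
\end{proof}

\subsubsection{Approximate Degree}

The approximate degree of a Boolean function is the least degree of a real polynomial that is within $1/3$ of it on all Boolean inputs. We pass from the norm of the dual to the approximate degree in the same way as \cite{Ben22a}.

\begin{corollary}
For all integers $n\ge2$ and $0\le r\le n/2$, the function $\one{\nu(G)\ge r}$ on $n$-vertex graphs has approximate degree $O(n^{3/2}\sqrt{\log n})$. In particular, the approximate degree of $\PM_n$ is $\widetilde\Theta(n^{3/2})$.
\end{corollary}
\begin{proof}
We have
\[
\one{\nu(G)\ge r}=\PM(K_{n-2r}\vee G)=\sum_{F\subseteq K_n}c(K_{n-2r}\vee F)\,\one{G\subseteq F},
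\]
and each $\one{G\subseteq F}$ is a conjunction of at most $\binom n2$ literals. For $0<\varepsilon\le1/3$, a conjunction of $N$ literals can be approximated to within $\varepsilon$ in degree $O(\sqrt{N\log(1/\varepsilon)})$ \cite{BCWZ99}. Take $1/\varepsilon=3\cdot8^nn!$ and replace each conjunction by its approximation. By Corollary~\ref{cor:norm}, the total error is at most $1/3$.

For the lower bound, bipartite perfect matching on $K_{n/2,n/2}$ is a restriction of $\PM_n$, and has approximate degree $\Omega(n^{3/2})$ \cite{Ben22a}.
\end{proof}

\appendix
\section{Two Small Examples}

In this appendix, $+$ denotes disjoint union.

\paragraph{The dual polynomial for $n=4$.} Theorem~\ref{thm:dual} gives the following non-zero coefficients.
\[
\begin{array}{c|ccccc}
\overline G & K_{1,3} & K_3+K_1 & K_{1,2}+K_1 & K_2+2K_1 & 4K_1\\\hline
\text{copies} & 4&4&12&6&1\\
a^\star_G & 1&1&-1&1&-1
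\end{array}
\]
These are the $27$ terms of $\prod(x_e+x_{e'}-x_ex_{e'})$, where the product runs over the three perfect matchings $\{e,e'\}$ of $K_4$.

\paragraph{The prism.} The complement of the prism is a $6$-cycle. Its trivially perfect spanning subgraphs have components $K_1$, $K_2$ and $K_{1,2}$, whose polynomials $Q$ are $1$, $s$ and $-1$. We list these subgraphs by their components that have edges.
\[
\begin{array}{c|ccccccc}
F & \text{none} & K_2 & 2K_2 & 3K_2 & K_{1,2} & K_{1,2}+K_2 & 2K_{1,2}\\\hline
\text{copies} & 1&6&9&2&6&12&3\\
w(F) & -9&4&-2&0&-1&1&-1
\end{array}
\]
The weights sum to $-9+24-18+0-6+12-3=0$, which agrees with the computation in \cite{TV20}. By Theorem~\ref{thm:primal}, no graph that has the prism among its bricks appears in $\PM_n$.

\end{document}
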